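\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathscr A}
\newcommand{\Tex}{T_{\rm ext}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Sharp metastability on evolving scale-free networks]{Sharp metastability for the contact process\\ on fast evolving scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:} Jacob, Linker and M\"orters found the metastability exponents of the contact process on two families of scale-free networks with fast vertex updating, away from the boundaries of the phase diagram. We replace these exponents by asymptotic equivalents and settle the boundary cases. The metastable density has a logarithmic correction whenever powerful vertices survive locally. On the curve separating fast from slow extinction the extinction is slow, and the density is exponentially or doubly exponentially small. For an arbitrary kernel we show that extinction is fast if an explicit integral operator is bounded and slow otherwise, and in the fast case we find the exact order of the extinction time. The proofs rest on a mean-field equation with a renormalised recovery rate, which we show to be asymptotically exact at small infection rates.}
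\end{quote}

{\footnotesize\noindent\emph{MSC Classification:} Primary 05C82; Secondary 82C22.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An infection on a scale-free network is kept alive by a few vertices of very large degree. On a static network these vertices sustain the contact process for a very long time at every infection rate \cite{BB+,CD09}, and the order of the density of infected vertices is known \cite{MVY13,Can17}. Jacob and M\"orters \cite{JM17} discovered that a phase of fast extinction appears when vertices renew their connections at random times. Jacob, Linker and M\"orters \cite{JLM19} let the update rate increase with the degree, and computed the exponent of the metastable density for the factor and preferential attachment kernels. They have since obtained exponents for edge updating \cite{JLM22} and for slow vertex updating \cite{JLM24}. Dort and Jacob \cite{DJ23} identified the local limits of such networks, and used them to pass from metastability to the existence of a metastable density. This paper answers three questions which these works leave open in the setting of \cite{JLM19}.
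\begin{itemize}
\item {\bf The density beyond its exponent.} In several phases the known upper and lower bounds differ by a power of $\log\frac1\lambda$. We show that neither is sharp, and we find the correct power and the leading constant.
\item {\bf The critical curves.} All four survival strategies of \cite{JLM19} fail on the boundary of the fast extinction phase. We show that extinction is nevertheless slow there.
\item {\bf General kernels.} The known sufficient conditions for fast and for slow extinction are not complementary. We give a necessary and sufficient condition.
\end{itemize}

In the contact process on an evolving network with vertex set $\{1,\dots,N\}$, an infected vertex recovers at rate one and infects each current neighbour at rate $\lambda$. We write $X_t$ for the set of infected vertices and $\Tex$ for the first time it is empty. Unless stated otherwise, the network is stationary and all vertices are initially infected. There is \emph{fast extinction} if $\E[\Tex]$ is polynomially bounded in $N$ for small $\lambda$. There is \emph{slow extinction} if for every $\lambda>0$ there is $c>0$ with
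\begin{equation}\label{slow}
\P(\Tex\le e^{cN})\le e^{-cN}\qquad\text{for all }N.
\end{equation}
Let $I_N(t)=\frac1N\E|X_t|$. We call $\rho(\lambda)>0$ the \emph{metastable density} if, for some $c>0$, we have $I_N(t_N)\to\rho(\lambda)$ whenever $t_N\to\infty$ and $t_N\le e^{cN}$.

To see where the logarithms come from, consider an infected vertex of degree $k$ which updates at rate $\kappa$. Suppose it recovers $s$ time units after one update and $s'$ time units before the next. About $\lambda^2kss'$ neighbours receive the infection before the recovery and return it afterwards. Taking $s,s'$ exponential with rate $\kappa$, the recovery is permanent with probability about $q(\lambda^2k/\kappa^2)$, where
\begin{equation}\label{q}
q(m):=\int_0^\infty\!\!\int_0^\infty e^{-s-s'-mss'}\,ds\,ds'=\int_0^\infty\frac{e^{-s}\,ds}{1+ms}\sim\frac{\log m}m\quad\text{as }m\to\infty.
\end{equation}
We shall prove that for small $\lambda$ the process essentially behaves like the heterogeneous mean-field model of \cite{PV01}, with the recovery rate one replaced by $q(\lambda^2k/\kappa^2)$.

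We first state the consequences for a constant update rate $\kappa$. Here $\{i,j\}$ is an edge with probability $\frac1Np(\frac iN,\frac jN)\wedge1$, the parameters satisfy $\beta>0$ and $0<\gamma<1$, and $\sim$ means that the ratio tends to one as $\lambda\downarrow0$.

\begin{proposition}\label{prop1}
Let $p(x,y)=\beta x^{-\gamma}y^{-\gamma}$ be the factor kernel.
\begin{itemize}
\item[(a)] If $\gamma<\frac13$ and $\lambda$ is small, then $\E[\Tex]$ is of order $N^\gamma/\log N$.
\item[(b)] If $\gamma=\frac13$, there is slow extinction and $\log\log\frac1{\rho(\lambda)}\sim\frac{2\kappa^2}{9\beta^2}\lambda^{-3}$.
\item[(c)] If $\gamma>\frac13$, there is slow extinction and, for a constant $C>0$,
$$\rho(\lambda)\sim\begin{cases}C\lambda^{\frac2{3\gamma-1}}(\log\frac1\lambda)^{-\frac{1-\gamma}{3\gamma-1}}&\text{if }\gamma<\frac23,\\ C\lambda^{\frac\gamma{2\gamma-1}}&\text{if }\gamma\ge\frac23.\end{cases}$$
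\end{itemize}
\end{proposition}

The double exponential in (b) has a simple explanation. The vertices with degree of order $2^n$ contribute about $\lambda^3/n$ to the reproduction number of the infection. No single scale is supercritical, but the harmonic series diverges, and $\exp(C\lambda^{-3})$ scales together are.

\begin{proposition}\label{prop2}
Let $p(x,y)=\beta(x\wedge y)^{-\gamma}(x\vee y)^{\gamma-1}$ be the preferential attachment kernel. Then, for a constant $C>0$,
$$\rho(\lambda)\sim\begin{cases}C\lambda^{\frac{3-2\gamma}\gamma}(\log\frac1\lambda)^{-\frac{1-\gamma}\gamma}&\text{if }\gamma<\frac35,\\ C\lambda^{\frac{3-\gamma}{3\gamma-1}}(\log\frac1\lambda)^{-\frac{1-\gamma}{3\gamma-1}}&\text{if }\gamma\ge\frac35.\end{cases}$$
\end{proposition}

Both propositions are the case $\eta=0$ of Theorem~\ref{thm3} below.

\section{Statement of the main results}

Our assumptions are those of \cite{JLM19}. The kernel $p\colon(0,1]^2\to(0,\infty)$ is symmetric, continuous and nonincreasing in both variables, and for some $\gamma\in(0,1)$ and $c_1,c_2>0$,
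\begin{equation}\label{condp}
c_1x^{-\gamma}\le p(x,1)\le k(x):=\int_0^1p(x,y)\,dy\le c_2x^{-\gamma}.
\end{equation}
Vertex $i$ has \emph{type} $i/N$ and updates at rate $\kappa_i=\kappa(i/N)$, where $\kappa(x)=\kappa_0x^{-\gamma\eta}$ with $\kappa_0>0$ and $\eta\ge0$. At time zero, and again at each update of $i$ or $j$, the pair $\{i,j\}$ is independently declared an edge with probability $p_{i,j}=\frac1Np(\frac iN,\frac jN)\wedge1$. We put
$$\alpha=\gamma\max\{1-2\eta,0\},\qquad W(x)=\frac{x^{-\alpha}}{1+\alpha\log(1/x)},\qquad m(x)=\frac{\lambda^2k(x)}{\kappa(x)^2},$$
and $Pg(x)=\int_0^1p(x,y)g(y)\,dy$. The symbol $\asymp$ means that the ratio is bounded away from zero and infinity.

Our first theorem decides between fast and slow extinction for every kernel.

\begin{theorem}\label{thm1}
Consider the integral operator on $L^2(0,1)$ with kernel $\sqrt{W(x)}\,p(x,y)\sqrt{W(y)}$.
\begin{itemize}
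\item[(a)] If it is unbounded, there is slow extinction and the metastable density exists for all $\lambda>0$.
\item[(b)] If it is bounded, there is fast extinction. For every sufficiently small $\lambda$, as $N\to\infty$,
$$\E[\Tex]\asymp\begin{cases}N^{\gamma(1-2\eta)}/\log N&\text{if }\eta<\frac12,\\ \log N&\text{if }\eta\ge\frac12.\end{cases}$$
\end{itemize}
\end{theorem}

The second theorem describes the density. It refers to the local limit of the network, an evolving tree constructed in Section~\ref{sec:graph}. Start the infection on this tree from a root of type $x$. Let $u(x)$ be its survival probability, let $L$ be the total time for which the root is infected, and put
$$F_x(h)=1-\E_x\big[e^{-hL}\big],\qquad\rho(\lambda)=\int_0^1u(x)\,dx.$$

\begin{theorem}\label{thm2}\
\begin{enumerate}
\item For every $\lambda>0$ and $t_N\to\infty$ we have $\limsup I_N(t_N)\le\rho(\lambda)$. If $\rho(\lambda)>0$, then \eqref{slow} holds and $\rho(\lambda)$ is the metastable density.
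\item Uniformly in small $\lambda$, $x\in(0,1]$ and $h>0$,
\begin{equation}\label{fix}
u(x)=(1+O(\lambda))\,F_x\big(\lambda Pu(x)\big)\qquad\text{and}\qquad F_x(h)\asymp\frac h{h+q(m(x))}.
\end{equation}
\item Suppose in addition that
\begin{equation}\label{UI}
\lim_{\delta\downarrow0}\ \sup_x\frac1{k(x)}\int_0^\delta p(x,y)\,dy=0.
\end{equation}
Let $\lambda\downarrow0$, with $x$ and $h$ depending arbitrarily on $\lambda$. Then
\begin{equation}\label{sharpF}
F_x(h)\sim\frac h{h+q(m(x))}
\end{equation}
if $\eta>0$, or if $m(x)\to0$, or if $m(x)\to\infty$. If $\eta=0$, $m(x)\to m\in(0,\infty)$ and $h$ is fixed, then $F_x(h)$ converges to the function $f(m,h)$ defined in Section~\ref{sec:local}.
\end{enumerate}
\end{theorem}

The factor and preferential attachment kernels satisfy \eqref{UI} and $k(x)=k_0x^{-\gamma}+O(1)$, with $k_0=\beta/(1-\gamma)$ and $k_0=\beta/\gamma$ respectively. Put
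$$b=k_0/\kappa_0^2,\qquad\chi=2\gamma+\alpha-1,$$
so that $\chi=3\gamma-2\gamma\eta-1$ when $\eta\le\frac12$. The two theorems lead to our main result.

\begin{theorem}\label{thm3}\
\begin{itemize}
\item[(a)] Let $p$ be the factor kernel. Extinction is fast if $\chi<0$ and slow if $\chi\ge0$.
\begin{itemize}
\item[(i)] Let $\chi<0$ and let $\lambda$ be small. If $\eta\ge\frac12$, then $\E[\Tex]\asymp\log N$. If $\eta<\frac12$, then
$$\frac{\alpha\log N}{b\lambda^2N^\alpha}\,\Tex\longrightarrow\max_{i\ge1}i^{-\alpha}E_i$$
in distribution and with convergence of the means, where the $E_i$ are independent standard exponential variables.
\item[(ii)] Let $\chi=0$. Then
\begin{align*}
\log\log\frac1{\rho(\lambda)}&\sim\frac{(1-\gamma)(1-2\gamma)\kappa_0^2}{\beta^2\lambda^3}&&\text{if }\eta<\tfrac12,\ \gamma=\tfrac1{3-2\eta},\\
\rho(\lambda)&\sim2\exp\Big(-\frac1{2\beta\lambda}\Big)&&\text{if }\eta\ge\tfrac12,\ \gamma=\tfrac12.
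\end{align*}
\item[(iii)] Let $\chi>0$. Then $\rho(\lambda)\sim C\lambda^\xi(\log\frac1\lambda)^{-\zeta}$, where $0<C<\infty$ and
$$(\xi,\zeta)=\begin{cases}\big(\frac{2-2\gamma\eta}\chi,\frac{1-\gamma}\chi\big)&\text{if }\gamma<\frac2{3+2\eta},\\[1mm] \big(\frac\gamma{2\gamma-1},0\big)&\text{if }\gamma\ge\frac2{3+2\eta}.\end{cases}$$
\end{itemize}
\item[(b)] Let $p$ be the preferential attachment kernel.
\begin{itemize}
\item[(i)] If $\eta\ge\frac12$ and $\gamma<\frac12$, then $\E[\Tex]\asymp\log N$ for small $\lambda$.
\item[(ii)] If $\eta\ge\frac12$ and $\gamma=\frac12$, there is slow extinction and $\rho(\lambda)\sim2\exp(-\frac1{2\beta\lambda})$.
\item[(iii)] Otherwise there is slow extinction and $\rho(\lambda)\sim C\lambda^\xi(\log\frac1\lambda)^{-\zeta}$, where $0<C<\infty$ and
$$(\xi,\zeta)=\begin{cases}\big(\frac{3-2\gamma-2\gamma\eta}\alpha,\frac{1-\gamma}\alpha\big)&\text{if }\gamma<\frac3{5+2\eta},\\[1mm] \big(\frac{3-\gamma-2\gamma\eta}\chi,\frac{1-\gamma}\chi\big)&\text{if }\frac3{5+2\eta}\le\gamma<\frac1{1+2\eta},\\[1mm] \big(\frac1{2\gamma-1},0\big)&\text{if }\gamma\ge\frac1{1+2\eta}.\end{cases}$$
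\end{itemize}
\end{itemize}
\end{theorem}

\begin{remark}
The exponents $\xi$ are due to \cite[Theorem 3]{JLM19}. The bounds proved there are of orders $\lambda^\xi(\log\frac1\lambda)^{-2\zeta}$ and $\lambda^\xi$. In the fast phase the bounds on $\E[\Tex]$ in \cite{JM17,JLM19} are $O(N^{(1-2\eta)/(2-2\eta)})$ for $\eta<\frac12$ and $N^{o(1)}$ for $\eta\ge\frac12$.
\end{remark}

\begin{remark}
The constants $C$ are given by \eqref{resF}, \eqref{resI} and \eqref{resD}. They are in closed form except in the first case of (b)(iii) and on the curves where $\zeta$ drops to zero. There they are determined by an equation with a unique positive solution. The formula for $\gamma=\frac12\le\eta$ confirms the mean-field prediction of \cite{PV01}, including the prefactor.
\end{remark}

Section~\ref{sec:graph} introduces the graphical representation and the limiting tree. Section~\ref{sec:fix} proves parts (2) and (3) of Theorem~\ref{thm2}. Part (1) and Theorem~\ref{thm1} are proved in Sections~\ref{sec:slow} and~\ref{sec:fast}, and Theorem~\ref{thm3} in Sections~\ref{sec:factor} and~\ref{sec:pa}.

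Unless indicated otherwise, constants $c,C$ depend only on $p,\eta,\kappa_0$. We use freely that $q$ is decreasing, that $mq(m)$ is increasing, that $q(m)\ge1-m$, and that $q(m)\asymp\frac{\log(2+m)}{1+m}$. The function $W$ is nonincreasing with $W(x/2)\le2W(x)$, and for $\lambda\le1$,
\begin{equation}\label{Wq}
c(\lambda)W(x)\le1/q(m(x))\le CW(x).
\end{equation}

\section{Graphical representation}\label{sec:graph}

We use the representation of \cite[Section 3]{JLM19}. Vertex $i$ carries Poisson processes $\U^i$ of updates and $\mathcal R^i$ of recoveries, with rates $\kappa_i$ and one. On each component of $[0,\infty)\setminus(\U^i\cup\U^j)$ the edge $\{i,j\}$ is present independently with probability $p_{i,j}$. While present it receives \emph{marks} at rate $\lambda$. If one endpoint is infected at a mark, both are infected afterwards. The intervals between the updates of a vertex are its \emph{epochs}. The process is monotone in $\lambda$ and in the initial set. By self-duality \cite[Proposition 3]{JLM19}, $I_N(t)$ is the probability that the infection started from one uniformly chosen vertex is alive at time $t$.

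The \emph{limiting tree} is built recursively. A vertex of type $x$ has updates $\U$ of rate $\kappa(x)$ and recoveries of rate one. Given $\U$, its children form a Poisson process of triples $(y,\U',I)$, with the following intensity. The type $y$ has intensity $p(x,y)\,dy$, the updates $\U'$ of the child have the law of a Poisson process of rate $\kappa(y)$, and the lifetime $I$ of the edge is chosen according to counting measure on the components of $[0,\infty)\setminus(\U\cup\U')$. The edge receives marks at rate $\lambda$ during $I$.

We write $\P_x$ for the law of the tree with root of type $x$. The root is infected at time zero and the infection travels along finite paths. The restriction of the tree to times after $s$ is a shifted copy of the tree, independent of the updates and recoveries of the root before $s$. Likewise, at the first update $\tau$ of the root, the root and its later children form a copy which is independent of the first epoch and of the subtrees attached during it.

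Fix $t$, retain only the edges with a mark in $[0,t]$, and label vertices and edges by their updates, recoveries and marks in $[0,t]$. Balls always refer to this labelled graph. The next lemma is a version of standard local convergence results \cite{BJR07,DJ23}.

\begin{lemma}\label{lem:loc}
For fixed $t$ and $R$, the labelled ball of radius $R$ around a uniform vertex converges in total variation to the corresponding ball in the tree with a root of uniform type.
\end{lemma}

\begin{proof}
Given the updates, different pairs are independent, and $\{i,j\}$ is retained with probability at most $\lambda tp_{i,j}$. Moreover $\sum_{j\le\delta N}p_{i,j}\le\int_0^\delta p(i/N,y)\,dy$. By induction on $R$, outside an event of arbitrarily small probability, both balls have boundedly many vertices, all with type at least some $\delta>0$. On these types $p$ and $\kappa$ are bounded and uniformly continuous.

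Explore the ball breadth first. When $i$ is examined, the undiscovered vertices $j$ are conditionally independent, and the earlier steps have changed the law of $\U^j$ by a factor $1+O(1/N)$. The pair $\{i,j\}$ has marks in a given component $I$ of $[0,t]\setminus(\U^i\cup\U^j)$ with probability $p_{i,j}(1-e^{-\lambda|I|})$, and in two components with probability $O(N^{-2})$. An additional edge between discovered vertices has probability $O(1/N)$. Poisson approximation therefore couples each step with the corresponding step in the tree, with probability tending to one and with types differing by at most $1/N$.
\end{proof}

Let $\A_n$ be the event that generation $n$ of the tree is ever infected, and $u_n(x)=\P_x(\A_n)$. Call a recovery of a vertex \emph{final} if no edge to one of its children has marks both before and after it.

\begin{lemma}\label{lem:surv}
Almost surely, the infection survives if and only if $\bigcap_n\A_n$ occurs. In particular $u_n\downarrow u$. If $\rho(\lambda)>0$, then $|X_t|\to\infty$ almost surely on survival.
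\end{lemma}

\begin{proof}
Each epoch independently contains a final recovery with positive probability. After a final recovery which follows the last mark on the edge to its parent, a vertex is never infected again. So every vertex is infected during a bounded set of times and infects finitely many children. In particular $L<\infty$, and the infection dies out on $\A_n^c$.

Let $\mathcal G_n$ be generated by generations $0,\dots,n$ and the marks between them, omitting the recoveries of generation $n$. On $\A_n\in\mathcal G_n$, choose a vertex $v$ of generation $n$ and a time $s$ at which it becomes infected. With conditional probability $e^{-t}$ it does not recover in $[s,s+t]$, and then $X_t\ne\emptyset$. By L\'evy's zero-one law, $X_t\neq\emptyset$ almost surely on $\bigcap\A_n$, for every $t$.

Now consider the children of $v$ which have a mark and no recovery in $[s,s+1]$, and from which an infection started at time $s+1$ survives within their own subtree. Since $p\ge c_1$, their number is conditionally Poisson with mean at least $c_1(1-e^{-\lambda})e^{-1}\rho(\lambda)$. It is independent of the recoveries of $v$. Hence, for each $K$, the probability $\P(\liminf|X_t|\ge K\,|\,\mathcal G_n)$ is bounded away from zero on $\A_n$, uniformly in $n$. L\'evy's law gives the last claim.
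\end{proof}

\section{The mean-field equation}\label{sec:fix}

Throughout this section $\lambda\le1$.

\subsection{Spreading}

\begin{lemma}\label{lem:fix}
For $n\ge0$ and $x\in(0,1]$, let $h=\lambda Pu_n(x)$ and $\Delta=C\lambda^2P(u_n/\kappa)(x)$, with $C$ a sufficiently large constant. Then
$$F_x\big((h-\Delta)^+\big)\le u_{n+1}(x)\le F_x(h+\Delta).$$
The same holds with $u$ in place of $u_n$ and $u_{n+1}$.
\end{lemma}

\begin{proof}
Call a mark at time $s$ between the root and a child \emph{fertile} if the infection started from the child at time $s$, and confined to its subtree, descends $n$ generations. Let $A$ be the set of times at which the root is infected, so that $L=|A|$. Considering the last visit of an infection path to the root shows that $\A_{n+1}$ occurs if and only if some fertile mark lies in $A$.

We condition on the updates of the root and compute intensities by the Mecke formula. Marks at the root have intensity $\lambda p(x,y)\,dy\,ds$, and the subtree of the child has law $\P_y$. Thus fertile marks have intensity $h\,ds$. Pairs of distinct marks on a common edge have intensity at most $\lambda^2p(x,y)\,dy\,ds\,ds'$, with $\P_y$ restricted to the event that the child does not update between $s$ and $s'$.

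\emph{Step 1. We have $\E_x[\tau;\A_n]\le Cu_n(x)/\kappa(x)$ for all $n$ and $x$.} This is trivial for $n=0$, and we prove it for $n+1$. The age of an edge at time $s$ is at most the time since the last update of the child, which is independent of fertility at time $s$. So the fertile marks which are first on their edge form a Poisson process of intensity at least $h\kappa_0/(\kappa_0+\lambda)$. If one of them precedes the first recovery of the root, then $\A_{n+1}$ occurs. Hence $u_{n+1}(x)\ge c(h\wedge1)$. On the other hand, $\A_{n+1}$ requires a fertile mark before $\tau$, or success of the copy starting at $\tau$. Therefore
$$\P_x(\A_{n+1}\,|\,\tau)\le(h\tau\wedge1)+u_{n+1}(x).$$
Multiplying by $\tau$ and taking expectations gives the claim.

\emph{Step 2.} For a fixed $s$, the intensity of pairs $(s,s')$ on a common edge with $s$ fertile, integrated over $s'$, is at most
$$\lambda^2\int_0^1p(x,y)\Big(\frac{u_n(y)}{\kappa(y)}+\E_y[\tau;\A_n]\Big)dy\le\Delta.$$
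The two terms correspond to the fertile mark being the later or the earlier of the two. The same bound holds for pairs with $s'$ fertile.

\emph{Step 3.} An edge with a single mark cannot return the infection to the root, so $A$ does not depend on such edges. Given the updates of the root, their fertile marks form a Poisson process independent of $A$. Its intensity is at least $h-\Delta$ by Step 2. This proves the lower bound.

For the upper bound, call an edge at the root fertile if it has a fertile mark. Let $A'\subset A$ be the set of times at which the root is infected when all fertile edges are deleted. By Step 2, marks on fertile edges have intensity at most $h+\Delta$. So, given $A'$ and the updates of the root, the number of fertile edges with a mark in $A'$ is Poisson with mean at most $(h+\Delta)|A'|$. If this number is zero, no infection path ever uses a fertile edge and $\A_{n+1}$ fails. Hence
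$$1-u_{n+1}(x)\ge\E_xe^{-(h+\Delta)|A'|}\ge\E_xe^{-(h+\Delta)L}.$$
Letting $n\to\infty$ gives the statement for $u$.
\end{proof}

Since $\Delta\le C\lambda h$ and $F_x$ is concave with $F_x(0)=0$, this proves the first relation in \eqref{fix}.

\subsection{Local survival}\label{sec:local}

Fix $x$ and abbreviate $\kappa=\kappa(x)$, $\mu=\lambda^2k(x)$ and $m=\mu/\kappa^2$. Let $\ell$ be the time for which the root is infected before $\tau$, and $D$ the event that it is healthy at time $\tau$. Renewal at $\tau$ gives
\begin{equation}\label{renew}
\frac1{F_x(h)}=1+\frac{\E[e^{-h\ell};D]}G,\qquad\text{where }\ \frac h{1+\kappa+h}\le G:=1-\E e^{-h\ell}\le\frac h{\kappa+h}.
\end{equation}

Given $\tau$, a recovery at time $r<\tau$ is final with probability at least $e^{-\mu r(\tau-r)}$. Applying this to the first recovery, with $S$ exponential of rate $\kappa$, we get
\begin{equation}\label{Dlow}
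\E[e^{-h\ell};D]\ge\int_0^\infty e^{-(1+\kappa+h)r}\,\E e^{-\mu rS}\,dr\ge\frac{q(m')}{1+\kappa+h},\qquad m':=\frac{\kappa m}{1+\kappa}.
\end{equation}

For the converse we use \emph{bridges}, which are pairs of times $s<s'$ such that infection of the vertex at time $s$ forces its infection at time $s'$. Two marks on a common edge form a bridge if the other endpoint does not recover between them. Bridges, and the product of the two time spans appearing in \eqref{q}, were already used in \cite{JM17,JLM19}. Here we need an estimate with the correct constant.

\begin{lemma}\label{lem:bridge}
Consider an initially infected vertex with update rate $\kappa\ge\kappa_0$. Let $\mu>0$, $m=\mu/\kappa^2$ and $\eps,\sigma_\eps,\sigma_2\in(0,1]$. Suppose that for $r\in\{\eps,2\}$, given the updates and recoveries of the vertex, two disjoint intervals $I,I'\subset[0,\tau]$ whose union has diameter at most $r$ fail to be joined by a bridge with probability at most $\exp(-\sigma_r\mu|I||I'|)$. Then
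\begin{equation}\label{Dup}
\P(D)\le\frac{q(m)}\kappa\Big(\frac{1+C\eps}{\sigma_\eps}+\frac C{\sigma_2\,\eps^2\kappa\log(2+m)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
There are exactly $n$ recoveries before $\tau$ with probability $\kappa(1+\kappa)^{-n-1}$. Given $n$, they cut $[0,\tau]$ into gaps whose lengths $g_0,\dots,g_n$ are independent exponentials of rate $1+\kappa$.

On $D\cap\{\tau\le\eps\}$ we have $n\ge1$, no bridge joins the first gap to the last, and $g_1\le\eps$ if $n\ge2$. Hence
$$\P(D,\tau\le\eps)\le\frac{\kappa+(1+\kappa)\eps}{(1+\kappa)^2}\,q\Big(\frac{\sigma_\eps\mu}{(1+\kappa)^2}\Big)\le\frac{1+C\eps}{\sigma_\eps}\,\frac{q(m)}\kappa,$$
because $q(cm)\le q(m)/c$ for $c\le1$.

If $\tau>\eps$, some gap is \emph{long}, meaning that its length is at least $\eps/(n+1)$. Select the first gap, the last gap and all long gaps. Two consecutive selected gaps are at distance at most $\eps$, and one of them is long. For each such pair $i<j$, ask for a bridge from the last $(g_i\wedge1)/2$ time units of gap $i$ to the first $(g_j\wedge1)/2$ time units of gap $j$. If all these bridges exist, $D$ fails. The minimum $g_*$ of the gaps is exponential of rate $(n+1)(1+\kappa)$, so
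$$\P(D,\tau>\eps)\le\sum_{n\ge1}\frac{\kappa n}{(1+\kappa)^{n+1}}\,\E\exp\Big(-\frac{\sigma_2\mu\eps(g_*\wedge1)}{4(n+1)}\Big)\le\frac C{\sigma_2\eps\mu}\sum_{n\ge1}\frac{\kappa n^3}{(1+\kappa)^n}\le\frac C{\sigma_2\eps\mu}.$$
The left side is also at most $e^{-\kappa\eps}\le2(\kappa\eps)^{-2}$. It is therefore at most $C/(\sigma_2\eps^2\kappa^2(1+m))$, which gives the second term in \eqref{Dup}.
\end{proof}

In the tree, the number of children which neither update nor recover in the convex hull of $I\cup I'$, and have marks in both intervals, is Poisson. Its mean is at least $\lambda^2|I||I'|\int p(x,y)e^{-r(2+\kappa(y))}dy$. So for $\eps\le\frac12$ the hypothesis of the lemma holds, for every $r>0$, with
\begin{equation}\label{sigma}
\sigma_r=\inf_x\frac1{k(x)}\int_\eps^1p(x,y)\,e^{-2r(2+\kappa(y))}\,dy.
\end{equation}
This is positive by \eqref{condp}. Under \eqref{UI} we have $\sigma_\eps\to1$ as $\eps\downarrow0$. Consequently $\P(D)\le Cq(m)/\kappa$ always holds, and under \eqref{UI} we have $\P(D)\le(1+o(1))q(m)/\kappa$ as $\kappa+m\to\infty$.

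\begin{proof}[Proof of Theorem~\ref{thm2}, parts (2) and (3)]
By \eqref{renew} and \eqref{Dlow},
\begin{equation}\label{sandwich}
1+\frac\kappa{1+\kappa}\,\frac{q(m')}h\le\frac1{F_x(h)}\le1+\frac{\P(D)}G\le1+\P(D)+\frac{(1+\kappa)\P(D)}h.
\end{equation}
This gives the second relation in \eqref{fix}. For (3) we may pass to a subsequence along which $\kappa$, $m$ and $h$ converge in $[0,\infty]$.

\emph{The case $m\to0$.} Clearly $F_x(h)\ge h/(1+h)$. The root can be infected after its first recovery only if that recovery is not final. Hence
$$G\le\frac h{1+\kappa+h}+h\int_0^\infty e^{-(1+\kappa+h)r}\mu r\,\E[S^2]\,dr\le\frac{(1+2m)h}{1+\kappa+h}.$$
With \eqref{renew} and \eqref{Dlow} this yields, uniformly in $h$,
\begin{equation}\label{smallm}
F_x(h)=(1+O(m))\,\frac h{1+h}.
\end{equation}

\emph{The case $\kappa+m\to\infty$.} Now $\frac\kappa{1+\kappa}q(m')\sim q(m)$, by \eqref{q}. If $\kappa\to\infty$, or if $m\to\infty$ and $h\not\to0$, then \eqref{sharpF} follows from \eqref{sandwich}. It remains to consider bounded $\kappa$ with $m\to\infty$ and $h\to0$. Given $\tau$ and the recoveries, fix a time $s<\tau$ after the first recovery. With probability tending to one, a bridge leads from the first gap to the interval between $s$ and the preceding recovery. Hence $\E\ell\sim1/\kappa$ and $G\sim h/\kappa$, and \eqref{sandwich} again gives \eqref{sharpF}.

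\emph{The case of bounded $\kappa$ and $m(x)\to m\in(0,\infty)$.} Then $x\to0$, which forces $\eta=0$. Consider a single vertex with updates at rate $\kappa_0$ and recoveries at rate one. Let its bridges be a Poisson process on the pairs $s<s'$ in a common epoch, with intensity $m\kappa_0^2e^{-(1+\kappa_0)(s'-s)}ds\,ds'$. Define $f(m,h)=1-\E e^{-hL}$, where $L$ is the total infected time of this vertex.

In the tree, given $\tau$, the expected number of edges at the root with three marks before $\tau$ is at most $\lambda\mu\tau^3\to0$. The edges with exactly two marks $s<s'<\tau$, for which the child does not recover in between, have intensity $(1+O(\lambda\tau))\mu e^{-(1+\kappa_0)(s'-s)}$. A child which does recover can return the infection only if an edge to one of its own children has two marks before $\tau$. The intensity of such edges at the root is at most $\lambda^2\int p(x,y)(\lambda^2k(y)\tau^2\wedge1)\,dy$, which tends to zero by \eqref{UI}. So $(\ell,\one_D)$ converges in law to its analogue for the single vertex, and \eqref{renew} gives $F_x(h)\to f(m,h)$.
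\end{proof}

\section{Slow extinction and lower bounds}\label{sec:slow}

In this section $\lambda$ is fixed and constants may depend on it.

\subsection{Proof of Theorem~\ref{thm2}\,(1)}

Write $\rho=\rho(\lambda)$. By Lemma~\ref{lem:surv}, for large $t$ and $R$, the infection on the tree dies before time $t$ without reaching generation $R$ with probability close to $1-\rho$. Lemma~\ref{lem:loc}, duality and the monotonicity of $I_N$ give $\limsup I_N(t_N)\le\rho$.

Now let $\rho>0$. We show that every infected set of moderate size is likely to double, whatever the types of its vertices. Precisely, there are $t_0,\delta,c>0$ such that, for large $N$, any initial set, all $s\ge0$ and all $n\le\delta N$,
\begin{equation}\label{double}
\P\big(|X_s|\ge n,\ |X_{s+t_0}|<2n\big)\le e^{-cn}+e^{-cN}.
\end{equation}

Put $\eps=e^{-2}\rho/8$ and
$$\pi=e^{-2}(1-e^{-\kappa_0})\big(1-\exp(-c_1(1-e^{-\lambda})\eps)\big).$$
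By Lemma~\ref{lem:surv} there are $t_0>2$, $R$ and $K$ such that the following has probability greater than $\rho/2$ in the tree: at least $4/\pi$ vertices are infected at time $t_0-2$ by paths inside the ball of radius $R$, and the ball of radius $2R$ has at most $K$ vertices.

In the finite network, a \emph{witness} for $v$ is a set $B\ni v$ of at most $K$ vertices with two properties. The vertex $v$ has no recovery in $[s,s+2]$, and the infection started from $v$ at time $s+2$ and confined to $B$ occupies at least $4/\pi$ vertices at time $s+t_0$. A \emph{family} is a collection of witnesses for distinct vertices, such that no vertex lies in more than $K$ of them. Let $Z$ be the largest size of a family.

Consider the vertices which have no recovery in $[s,s+2]$ and for which the event above occurs in the time interval $[s+2,s+t_0]$. Their balls of radius $R$ form a family, because two such balls can meet only if their centres are within distance $2R$. So $\E Z\ge4\eps N$ for large $N$, by Lemma~\ref{lem:loc}. Group the underlying independent variables into $N$ blocks, block $i$ consisting of those attached to $i$ and to the pairs $\{i,j\}$ with $j<i$. Changing block $i$ affects only witnesses containing $i$, so it changes $Z$ by at most $K$. The bounded differences inequality \cite{McD89} gives
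$$\P(Z<3\eps N)\le\exp(-2\eps^2N/K^2).$$

Let $\delta=\eps/K^2$. Condition on the history up to time $s$, choose $A\subset X_s$ with $|A|=n$, and condition also on all variables not involving a vertex of $A$. If $Z\ge3\eps N$, there is a family of size at least $2\eps N$ avoiding $A$. The existence of such a family is determined by the conditioning, and we fix one.

Treat the vertices $i\in A$ in turn, selecting at most one witness for each. Every witness meets at most $K^2$ members of the family. So at each step at least $\eps N$ vertices $v$ have a witness disjoint from those already selected. Say that $i$ succeeds if it updates in $[s,s+1]$, does not recover in $[s,s+2]$, and shares a mark in $[s+1,s+2]$ with such a $v$. In that case we select the witness of one such $v$. The update resamples all edges of $i$, and $p_{i,v}\ge c_1/N$, so the conditional probability of success is at least $\pi$. With probability at least $1-e^{-\pi n/8}$ there are at least $\pi n/2$ successes. The selected witnesses then contain at least $2n$ infected vertices at time $s+t_0$. This proves \eqref{double}.

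Applying \eqref{double} with $n=\lfloor\delta N\rfloor$ at exponentially many times proves \eqref{slow} for large $N$, and hence for all $N$ after decreasing $c$. Finally, start from a uniform vertex and fix $n_0$. By Lemmas~\ref{lem:loc} and~\ref{lem:surv}, at a suitable fixed time at least $n_0$ vertices are infected with probability at least $\rho-1/n_0-o(1)$. By \eqref{double}, their number then doubles up to $\lfloor\delta N\rfloor$ and the infection survives exponentially long, except with probability $\sum_{j\ge0}e^{-c2^jn_0}+o(1)$. Letting $n_0\to\infty$ and using duality, we get $\liminf I_N(e^{c'N})\ge\rho$ for some $c'>0$.\qed

\subsection{Proof of Theorem~\ref{thm1}\,(a)}

By monotonicity it suffices to show that $\rho(\lambda)>0$ for small $\lambda$. By Lemma~\ref{lem:fix}, \eqref{fix} and \eqref{Wq}, there is $c\in(0,1)$ with
$$u_{n+1}\ge c\min\{1,W\cdot Pu_n\}\qquad\text{for all }n.$$
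As the operator is unbounded, its restriction to $L^2(\delta,1)$ has norm $\Lambda\ge1/c$ for some $\delta>0$. This restriction has a continuous, positive, symmetric kernel, so it has a bounded nonnegative eigenfunction $g$ with eigenvalue $\Lambda$. Let $v=\sqrt W g\one_{[\delta,1]}$, scaled so that $\Lambda v\le1$. Then $W\cdot Pv\ge\Lambda v$, so $u_n\ge v$ implies $u_{n+1}\ge c\Lambda v\ge v$. Since $u_0=1$, we get $u\ge v$ and $\rho(\lambda)>0$.\qed

\subsection{Survival at the most powerful vertices}

The extinction time is at least the maximum of $N$ independent standard exponentials, so $\E[\Tex]\ge\log N$. For $\eta<\frac12$, the lower bound in Theorem~\ref{thm1}\,(b) follows from the case $J=1$ of the next lemma.

\begin{lemma}\label{lem:top}
Let $\eta<\frac12$, $\lambda\le1$, $\eps\le\frac12$ and $J\ge1$, and let $\sigma_\eps$ be as in \eqref{sigma}. If $t\asymp N^\alpha/\log N$, then
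$$\P(\Tex\le t)\le\prod_{i\le J}\Big(1-\exp\Big(-\frac{1+C\eps}{\sigma_\eps}\,t\,q\big(m(\tfrac iN)\big)\Big)\Big)+o(1).$$
\end{lemma}

\begin{proof}
Call $j>\eps N$ \emph{quiet} in an interval in which it neither updates nor recovers. For $i\le J$ and $j>\eps N$, all $p_{i,j}$ are of order $N^{\gamma-1}$, because $c_1x^{-\gamma}\le p(x,y)\le k(x)/y$. By Hoeffding's inequality the following holds with probability tending to one. For $r\in\{\eps,2\}$, all $i\le J$ and all windows $[nr,(n+2)r]\subset[0,3N]$, the sum of $p_{i,j}$ over the vertices $j$ which are quiet in the window is at least $e^r\sigma_rk(i/N)$.

Condition on updates and recoveries of the vertices $j>\eps N$ with this property, and use only bridges through quiet vertices. The vertices $i\le J$ then evolve independently, and the hypothesis of Lemma~\ref{lem:bridge} holds in each of their epochs contained in $[0,2N]$. An epoch is longer than $N$ with probability at most $e^{-\kappa_0N}$, and $m(i/N)\to\infty$. So for large $N$, an epoch which starts before time $N$ with $i$ infected ends with $i$ healthy with conditional probability at most $(1+C\eps)q(m(i/N))/(\sigma_\eps\kappa_i)$. This bound tends to zero. With probability tending to one, at most $(1+\eps)\kappa_it$ epochs of $i$ meet $[0,t]$, and the claim follows.
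\end{proof}

\section{Fast extinction and upper bounds}\label{sec:fast}

\subsection{A coupling}

We use the \emph{wait-and-see process} of \cite[Section 5.1]{JLM19}, in which each pair of vertices is revealed or unrevealed. Infected vertices recover at rate one, and a revealed pair transmits the infection at rate $\lambda$. An unrevealed pair $\{i,j\}$ with an infected endpoint becomes revealed at rate $\lambda p_{i,j}$, and both endpoints are then infected. When a vertex updates, all pairs containing it become unrevealed. By the coupling lemma of that section, this process, started with all pairs unrevealed, can be coupled with the contact process so that its infected set always contains $X_t$.

As in \cite{JM17,JLM19} we attach a score to each vertex. Our score is an expected absorption time, which is what captures the logarithm. The \emph{star chain} of vertex $i$ lives on $\{0,1\}\times\{0,1,2,\dots\}$ and has the transitions
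$$\begin{array}{ll}(1,n)\to(0,n)\ \text{ at rate }1,&\quad(1,n)\to(1,n+1)\ \text{ at rate }\lambda k(i/N),\\ (0,n)\to(1,n)\ \text{ at rate }\lambda n,&\quad(y,n)\to(y,0)\ \text{ at rate }\kappa_i.\end{array}$$
Let $G_i(y,n)$ be the expected time it takes to reach $(0,0)$. The chain is attractive, so $G_i$ is nondecreasing in both arguments.

After each update the chain is in $(0,0)$ or $(1,0)$. Start it in $(1,0)$ and suppose it first recovers at time $r$ and first updates at time $r+s$. It is then absorbed without reinfection with probability $\exp(-\lambda k(i/N)r(1-e^{-\lambda s}))\ge e^{-\mu rs}$. As in \eqref{Dlow}, each epoch after the first therefore leads to absorption with probability at least
\begin{equation}\label{pii}
\pi_i:=\frac1{1+\kappa_i}\,q\Big(\frac{\kappa_i\,m(i/N)}{1+\kappa_i}\Big).
\end{equation}
Write $W_i=W(i/N)$. Wald's identity and \eqref{Wq} give $\sup G_i\le(1+1/\pi_i)/\kappa_i\le C_0W_i$ for a constant $C_0$ and all $\lambda\le1$.

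\subsection{Proof of Theorem~\ref{thm1}\,(b)}

For small $\lambda$ there is a nonincreasing function $H\colon(0,1]\to[1,\infty)$ with
\begin{equation}\label{H}
2C_0\lambda P(WH)\le H\qquad\text{and}\qquad H(x/2)\le2H(x).
\end{equation}
Indeed, $g\mapsto P(Wg)$ is bounded on $L^2(W(x)dx)$ by assumption. The operator $Qg(x)=\sum_{n\ge0}2^{-n}g(2^{-n}x)$ has norm at most $\sum2^{-n/2}$ on this space, because $W$ is nonincreasing. The space contains the constants. So for small $\lambda$ a Neumann series solves $H=1+2C_0\lambda QP(WH)$. Its terms are nonincreasing functions, so $H$ is nonincreasing and finite. Then \eqref{H} follows from $Qg\ge g$ and $Qg(x/2)\le2Qg(x)$ for $g\ge0$.

Write $H_i=H(i/N)$, $w_i=C_0H_iW_i$ and $s_j=w_1+\dots+w_j$. Then $w_{2j}\le w_j\le4w_{2j}$ and $s_{2j}\le2s_j$. In the wait-and-see process, let $y_i$ indicate that $i$ is infected and let $n_i$ count the revealed pairs containing $i$. Call $i$ \emph{active} if $(y_i,n_i)\ne(0,0)$, and put
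$$M=\sum_iH_iG_i(y_i,n_i)\le\sum_{i\text{ active}}w_i,\qquad\Sigma=\sum_{i\text{ active}}H_i.$$

Attribute each revealing of a pair $\{i,j\}$ to an infected endpoint $i$. It increases the term of the other endpoint $j$ by at most $w_j$. Apart from these increases, the upward jumps of $(y_i,n_i)$ have at most the rates of the star chain, and its downward jumps include those of the star chain. The generator of the star chain maps $G_i$ to $-1$ away from $(0,0)$. So the drift of $M$ is at most
\begin{equation}\label{drift}
-\Sigma+\lambda\sum_{i\text{ infected}}\sum_jp_{i,j}w_j\le-\tfrac12\Sigma,
\end{equation}
by \eqref{H} and the monotonicity of $p$, $W$ and $H$.

\begin{lemma}\label{lem:time}
Let $J\le N$ be a power of two, and let $\Gamma_J$ be the sum of $W_j$ over the powers of two $j\in[J,N]$. From any initial state,
\begin{itemize}
\item[(i)] the expected time until $M\le2s_J$ is at most $C\Gamma_J$;
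\item[(ii)] the expected time until either no vertex is active, or some $i<J$ is active, is at most $C(1+\log J)\Gamma_J$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $\psi$ is positive and nondecreasing, and $\Sigma\ge\psi(M)$ before a stopping time. The function $V(z)=\int_0^zdz'/\psi(z')$ is concave, so by \eqref{drift} the drift of $V(M)$ is at most $-\frac12$ before that time. The stopping time therefore has mean at most $2V(s_N)$.

If some vertex is active then, for every $j$,
\begin{equation}\label{Sig}
\Sigma\ge H_N,\qquad\Sigma\ge\frac{M\wedge w_j}{C_0W_j},\qquad\Sigma\ge\frac{M-s_j}{C_0W_j}.
\end{equation}
For the second bound, distinguish whether or not some $i\le j$ is active. For the third, discard the vertices $i\le j$. Before the time in (ii) we also have $\Sigma\ge M/(C_0W_J)$. Let $\psi(M)$ be the maximum of all these lower bounds, and let $j^*$ be the largest power of two not exceeding $N$. Cover $[0,s_N]$ by
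$$[0,w_{j^*}],\qquad[w_{2j},w_j]\ \ (J\le j<j^*),\qquad[w_J,2s_J],\qquad[2s_j,4s_j]\ \ (J\le j\le j^*),$$
where $j$ runs through powers of two. These intervals contribute to $V(s_N)$ at most $C$, $CW_j$, $CW_J\log(2J^3)$ and $CW_j$ respectively. This proves (ii). For (i), take $\psi(z)=\max_j((z\vee2s_J)-s_j)/(C_0W_j)$. Then $[0,2s_J]$ contributes at most $2C_0W_J$, and the rest is as before.
\end{proof}

Part (ii) with $J=1$ gives $\E[\Tex]\le C\Gamma_1$. If $\alpha=0$, then $\Gamma_1\le1+\log_2N$. If $\alpha>0$, then $W(2^nx)\le C(1+n)2^{-n\alpha}W(x)$, so $\Gamma_J\le CW_J$, and $W_1\asymp N^\alpha/\log N$. Together with the lower bounds of Section~\ref{sec:slow} this proves Theorem~\ref{thm1}\,(b).\qed

\section{Application to the factor kernel}\label{sec:factor}

\subsection{Preparations for both kernels}\label{sec:prep}

Suppose there is slow extinction. Then $u>0$ everywhere, by \eqref{fix}. Put $\theta=\int_0^1x^{-\gamma}u(x)\,dx$. We claim that
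\begin{equation}\label{rhotheta}
\rho(\lambda)\sim k_0\lambda\theta.
\end{equation}
The types with $x^\gamma\le\lambda^{3/2}$ contribute at most $\lambda^{3/2}\theta$ to $\rho$. For the others $m(x)\le C\lambda^{1/2}$, so $u\le(1+o(1))\lambda Pu$ by \eqref{fix} and \eqref{smallm}. Conversely, $u\sim\lambda Pu$ uniformly on $[\delta,1]$ for every $\delta>0$. Integrating, and using the symmetry of $p$ and \eqref{UI}, we get $\rho\sim\lambda\int ku=\lambda(k_0\theta+O(\rho))$. This proves \eqref{rhotheta}.

Next we choose the scale $a$ of the types which carry the infection, and their time scale $t$. Let $\chi>0$ and $j\in\{1,2\}$. The value $j=1$ corresponds to direct spreading and $j=2$ to indirect spreading.
\begin{itemize}
\item In the \emph{quick case} $j\alpha\le2(2\gamma-1)$, put $a=\lambda^{j/(2\gamma-1)}$ and $t=1$.
\item In the \emph{delayed case} $j\alpha>2(2\gamma-1)$, put $\omega=(j\alpha-2(2\gamma-1))/\chi$ and
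$$a=\Big(\frac{b\lambda^{j+2}}{\omega\log(1/\lambda)}\Big)^{1/\chi},\qquad t=\frac1{q(m(a))}.$$
\end{itemize}
In the delayed case $\log m(a)\sim\omega\log\frac1\lambda$. So in both cases $\lambda^jta^{1-2\gamma}\to1$. By Theorem~\ref{thm2}\,(3), for fixed $z>0$ and $h'\to h>0$,
\begin{equation}\label{Phi}
F_{az}(h'/t)\to\Phi(z,h):=\begin{cases}h/(h+1)&\text{if }j\alpha<2(2\gamma-1),\\ h/(h+q(bz^{-\alpha}))&\text{if }j\alpha=2(2\gamma-1),\ \eta>0,\\ f(bz^{-\alpha},h)&\text{if }j\alpha=2(2\gamma-1),\ \eta=0,\\ h/(h+z^\alpha)&\text{in the delayed case.}\end{cases}
\end{equation}
Put $T(z)=1/(t\,q(m(az)))$. From \eqref{fix} and $q(m)\asymp\frac{\log(2+m)}{1+m}$ we get
\begin{equation}\label{dom}
F_{az}(h/t)\asymp1\wedge T(z)h,\qquad T(z)\le\frac Ct+Cz^{-\alpha}(1+\log z)\quad\text{for }1\le z\le\tfrac1a,
\end{equation}
where the last term can be omitted in the quick case.

For $g>0$ let $\Theta(g)$ be the positive solution of
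\begin{equation}\label{rank1}
\frac1\Theta\int_0^\infty z^{-\gamma}\,\Phi(z,g\Theta z^{-\gamma})\,dz=1.
\end{equation}
It exists and is unique, since the left side decreases continuously and strictly from $\infty$ to $0$. In the first and last cases of \eqref{Phi}, put $\nu=\gamma$ and $\nu=\gamma+\alpha$ respectively. A change of variables then gives
$$\Theta(g)=B\,(gB)^{\frac{1-\gamma}{\nu+\gamma-1}},\qquad B=\int_0^\infty\frac{z^{-\gamma}\,dz}{1+z^\nu}=\frac\pi{\nu\sin(\pi(1-\gamma)/\nu)}.$$

\subsection{The metastable density}

For the factor kernel the operator in Theorem~\ref{thm1} has rank one and norm $\beta\int_0^1x^{-2\gamma}W(x)\,dx$. This is finite exactly when $\chi<0$. Let $\chi\ge0$ and $w=\lambda\beta\theta$. Then $\lambda Pu(x)=wx^{-\gamma}$ and $\rho\sim w/(1-\gamma)$. By concavity of $F_x$, the function
$$\Psi(v)=\frac{\lambda\beta}v\int_0^1x^{-\gamma}F_x(vx^{-\gamma})\,dx$$
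is nonincreasing, and \eqref{fix} gives $\Psi(w)=1+O(\lambda)$.
\smallskip

\noindent{\bf (1) The case $\chi>0$.} Take $j=1$. For fixed $\Theta>0$,
$$\Psi(\lambda\beta\Theta a^{1-\gamma})=\frac1\Theta\int_0^{1/a}z^{-\gamma}F_{az}\big(\lambda a^{1-2\gamma}\beta\Theta z^{-\gamma}\big)\,dz.$$
By \eqref{dom}, the range $z\ge K$ contributes at most
$$\frac Ct\int_K^{1/a}z^{-2\gamma}dz+C\int_K^\infty z^{-1-\chi}(1+\log z)\,dz.$$
The first term is $O(K^{1-2\gamma})$ if $\gamma>\frac12$, and $O(\lambda\log\frac1a)$ otherwise. So by \eqref{Phi} the expression converges to the left side of \eqref{rank1} with $g=\beta$. Monotonicity of $\Psi$ gives $\theta\sim\Theta(\beta)a^{1-\gamma}$, that is,
\begin{equation}\label{resF}
\rho(\lambda)\sim\frac\beta{1-\gamma}\,\Theta(\beta)\,\lambda a^{1-\gamma}.
\end{equation}
The delayed case is $\gamma<2/(3+2\eta)$. Inserting the value of $a$ proves (a)(iii).
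\smallskip

\noindent{\bf (2) The case $\chi=0$ and $\eta<\frac12$.} Here $\alpha=1-2\gamma>0$. Given $\eps>0$, Theorem~\ref{thm2}\,(3) provides $K$ such that \eqref{sharpF} holds up to a factor $1\pm\eps$ whenever $\lambda$ is small and $m(x)\ge K$. The types with $m(x)<K$ contribute $O(\lambda)$ to $\Psi(w)$, because $\gamma<\frac12$. For the other types, substitute $m=b\lambda^2x^{-\alpha}$ and put $v=w(b\lambda^2)^{-\gamma/\alpha}$. We find that, for small $\lambda$,
$$\Big|\frac{\beta b\lambda^3}\alpha\,\mathcal I(v)-1\Big|\le C\eps,\qquad\text{where }\ \mathcal I(v)=\int_K^\infty\frac{dm}{m^2\,(q(m)+vm^{\gamma/\alpha})}.$$
In particular $v\to0$. Define $m_*$ by $vm_*^{1+\gamma/\alpha}=1$. The range $m>m_*$ contributes $O(1)$ to $\mathcal I(v)$. For $m\le m_*$ the denominator lies between $m^2q(m)$ and $m^2q(m)+m$, and both are asymptotic to $m\log m$. Hence $\mathcal I(v)\sim\log\log m_*\sim\log\log\frac1v$. Since $\log\frac1\rho=\log\frac1v+O(\log\frac1\lambda)$, we obtain $\lambda^3\log\log\frac1\rho\to\alpha/(\beta b)$, as claimed.
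\smallskip

\noindent{\bf (3) The case $\gamma=\frac12$ and $\eta\ge\frac12$.} We use the full strength of Lemma~\ref{lem:fix}. Now $m(x)\le C\lambda^2$ and $u(y)\le Cwy^{-1/2}$. With $h=wx^{-1/2}$ this gives
$$\Delta\le C\lambda^2x^{-1/2}\int_0^1wy^{-1+\eta/2}\,dy\le C\lambda^2h.$$
By \eqref{smallm} we have $u(x)=(1+O(\lambda^2))\,w/(w+\sqrt x)$. Therefore
$$1+O(\lambda^2)=\lambda\beta\int_0^1\frac{dx}{\sqrt x\,(w+\sqrt x)}=2\lambda\beta\log\Big(1+\frac1w\Big).$$
Thus $w\sim e^{-1/(2\beta\lambda)}$ and $\rho\sim2w$. This completes the proof of (a)(ii).

\subsection{The extinction time}

For $\eta\ge\frac12$, statement (a)(i) is contained in Theorem~\ref{thm1}. Let $\eta<\frac12$, $\chi<0$ and $t_N=b\lambda^2N^\alpha/(\alpha\log N)$. For fixed $i$, both $t_Nq(m(i/N))$ and $t_N\kappa_i\pi_i$ converge to $i^\alpha$. Lemma~\ref{lem:top}, with $\eps\downarrow0$ and $J\to\infty$, shows that $\Tex/t_N$ asymptotically dominates $\max_ii^{-\alpha}E_i$.

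For the converse we use the wait-and-see process with $H(x)=x^{-\gamma}$, which satisfies \eqref{H} for small $\lambda$. Fix a power of two $J$, and first wait until $M\le2s_J$. From then on, \eqref{drift} bounds the expected time integral of $\Sigma$ by $4s_J\le CJN^{\gamma+\alpha}$. Call it an \emph{intrusion} if a pair $\{i,j\}$ with $j\le J$ is revealed while $i$ is infected. Intrusions occur at rate at most $\lambda\beta JN^{\gamma-1}\Sigma$. So the probability that there is any further intrusion is $O(J^2N^\chi)$, which tends to zero.

In the absence of intrusions, the vertices $1,\dots,J$ are dominated by independent star chains. By \eqref{pii} and the law of large numbers for the updates, the absorption times of these chains, divided by $t_N$, are asymptotically dominated by independent variables $i^{-\alpha}E_i$. Once absorbed, these vertices remain inactive. By Lemma~\ref{lem:time}, the initial waiting time and the remaining time until extinction or an intrusion have total mean at most $C(1+\log J)W_J$. For large $N$ this is at most $C(\lambda)(1+\log J)J^{-\alpha}t_N$. Letting $J\to\infty$ proves convergence in distribution.

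By Lemma~\ref{lem:time} the expected extinction time is $O(t_N)$ from every state of the wait-and-see process. By the Markov property, $\Tex/t_N$ then has uniformly exponential tails. Hence the means converge, and Theorem~\ref{thm3}\,(a) is proved.

\section{Application to the preferential attachment kernel}\label{sec:pa}

Testing with the indicator of $(0,x)$ shows that the operator in Theorem~\ref{thm1} has norm at least $xp(x,x)W(x)=\beta W(x)$. So it is unbounded if $\eta<\frac12$. It is also unbounded if $\gamma\ge\frac12$, since then $p(x,y)\ge\beta(xy)^{-1/2}$. If $\eta\ge\frac12$ and $\gamma<\frac12$, it is bounded by Schur's test, because $\int_0^1p(x,y)y^{-1/2}dy\le\frac{4\beta}{1-2\gamma}x^{-1/2}$. For $\gamma=\frac12$ the kernel equals the factor kernel. This proves (b)(i), (b)(ii) and slow extinction in (b)(iii).

\subsection*{The scales}
We split the parameters in (b)(iii) into two regimes.
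\begin{itemize}
\item In the \emph{direct regime} $\alpha>3(2\gamma-1)$, equivalently $\gamma<3/(5+2\eta)$, put
$$a=\Big(\frac{b\lambda^3}{\log(1/\lambda)}\Big)^{1/\alpha},\qquad t=\frac1{q(m(a))}\sim\frac1\lambda.$$
We count this as a delayed case, and \eqref{Phi} and \eqref{dom} remain valid.
\item In the \emph{indirect regime} $\alpha\le3(2\gamma-1)$ we have $\gamma>\frac12$, and we take $a,t$ from Section~\ref{sec:prep} with $j=2$.
\end{itemize}
In all delayed cases $\alpha>2\gamma-1$. Put $d_1=\lambda t$ and $d_2=\lambda^2ta^{1-2\gamma}$. Inserting the values of $a$ shows that $(d_1,d_2)\to(1,0)$ in the direct regime and $(d_1,d_2)\to(0,1)$ in the indirect regime. This includes the boundary $\alpha=3(2\gamma-1)$, where $d_1\asymp(\log\frac1\lambda)^{-1/4}$.

Extend $p$ to $(0,\infty)^2$ by the same formula, so that it is homogeneous of degree $-1$. Let $U_\lambda(z)=u(az)$ for $z\le1/a$, and $U_\lambda(z)=0$ otherwise. Put
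$$\Theta_\lambda=\int_0^\infty z^{-\gamma}U_\lambda(z)\,dz=a^{\gamma-1}\theta,\qquad\Xi_\lambda=d_1\int_0^\infty z^{\gamma-1}U_\lambda(z)\,dz.$$
For $z\le1/a$, equation \eqref{fix} becomes
\begin{equation}\label{scaled}
U_\lambda(z)=(1+O(\lambda))\,F_{az}\big(h_\lambda(z)/t\big),\qquad h_\lambda(z)=d_1\int_0^\infty p(z,y)U_\lambda(y)\,dy.
\end{equation}

\subsection*{Upper bounds and tightness}
We have $p(z,y)\le\beta z^{\gamma-1}y^{-\gamma}+\beta\one_{\gamma>1/2}\,z^{-\gamma}y^{\gamma-1}$. By \eqref{dom},
$$U_\lambda(z)\le CT(z)\big(d_1\Theta_\lambda z^{\gamma-1}+\one_{\gamma>1/2}\,\Xi_\lambda z^{-\gamma}\big).$$
Write $\eps_K$ for any quantity which tends to zero when first $\lambda\downarrow0$ and then $K\to\infty$. The bound on $T$ in \eqref{dom} gives, for $0<\delta\le1$,
\begin{gather*}
d_1\int_K^{1/a}\frac{T(z)}z\,dz\le\eps_K,\qquad\one_{\gamma>1/2}\int_K^{1/a}T(z)z^{-2\gamma}dz\le\eps_K,\\
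d_1^2\int_K^{\delta/a}T(z)z^{2\gamma-2}dz\le\eps_K+C\one_{\gamma>1/2}\,\delta^{2\gamma-1}.
\end{gather*}
Here we used $\lambda\log\frac1a\to0$, the identity $d_1^2a^{1-2\gamma}/t=d_2$, and $\alpha>2\gamma-1$ in the delayed cases. It follows that
\begin{align}
\int_K^\infty z^{-\gamma}U_\lambda(z)\,dz&\le\eps_K(\Theta_\lambda+\Xi_\lambda),\label{t1}\\
d_1\int_K^{\delta/a}z^{\gamma-1}U_\lambda(z)\,dz&\le\eps_K(\Theta_\lambda+\Xi_\lambda)+C\one_{\gamma>1/2}\,\delta^{2\gamma-1}\Theta_\lambda.\label{t2}
\end{align}
Take $\delta=1$ and use $U_\lambda\le1$ on $(0,K)$. This gives $\Theta_\lambda+\Xi_\lambda\le C(K)+\eps_K(\Theta_\lambda+\Xi_\lambda)$, so $\Theta_\lambda$ and $\Xi_\lambda$ are bounded.

The remaining range describes spreading through vertices of bounded degree. Uniformly in $x\in[\delta,1]$ we have $Pu(x)=\beta\theta x^{\gamma-1}+O(\rho)$, so $u(x)\sim\lambda\beta\theta x^{\gamma-1}$ by \eqref{rhotheta}. Hence
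\begin{equation}\label{t3}
d_1\int_{\delta/a}^{1/a}z^{\gamma-1}U_\lambda(z)\,dz\sim d_2\,\beta\,\Theta_\lambda\int_\delta^1x^{2\gamma-2}dx.
\end{equation}

\subsection*{Lower bounds}
Let $z\le\eps\le1$ and $\Theta'=\int_0^\eps y^{-\gamma}U_\lambda(y)\,dy\in(0,\Theta_\lambda]$. In the direct regime $h_\lambda(z)\ge c\eps^{\gamma-1}\Theta'$ and $T(z)\ge c\eps^{-\alpha/2}$. In the indirect regime $T(z)\ge c$, and $Pu(x)\ge\beta x^{-\gamma}\rho$ together with \eqref{rhotheta} gives $h_\lambda(z)\ge c\eps^{-\gamma}\Theta'$. Integrating \eqref{scaled} against $z^{-\gamma}$ over $(0,\eps)$ yields
$$\Theta'\ge c\min\{\eps^{1-\gamma},\eps^{-r}\Theta'\},$$
with $r=\alpha/2$ and $r=2\gamma-1$ respectively. Fix $\eps$ with $c\eps^{-r}>1$. Then $\Theta_\lambda\ge\Theta'\ge c\eps^{1-\gamma}$.

\subsection*{The limit}
Take any sequence $\lambda\downarrow0$ along which $U_\lambda$ converges weak-$*$ in $L^\infty(0,\infty)$, and call the limit $U$. By \eqref{t1} and the bounds above, $\Theta_\lambda\to\Theta:=\int_0^\infty z^{-\gamma}U(z)\,dz\in(0,\infty)$. Split the integral defining $h_\lambda(z)$ at $K$ and $\delta/a$, and use \eqref{t2} and \eqref{t3}. Letting $\lambda\downarrow0$, then $K\to\infty$ and $\delta\downarrow0$, we get for every $z>0$,
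$$h_\lambda(z)\to h(z):=\begin{cases}\int_0^\infty p(z,y)U(y)\,dy&\text{in the direct regime,}\\[1mm] \frac{\beta^2}{2\gamma-1}\,\Theta z^{-\gamma}&\text{in the indirect regime.}\end{cases}$$
By \eqref{Phi} and \eqref{scaled}, $U_\lambda$ converges pointwise, and $U(z)=\Phi(z,h(z))$ almost everywhere.

In the indirect regime this says that $\Theta$ solves \eqref{rank1} with $g=\beta^2/(2\gamma-1)$. So $\Theta$ does not depend on the sequence, and \eqref{rhotheta} gives
\begin{equation}\label{resI}
\rho(\lambda)\sim\frac\beta\gamma\,\Theta\Big(\frac{\beta^2}{2\gamma-1}\Big)\,\lambda a^{1-\gamma}.
\end{equation}

In the direct regime, since $\Xi_\lambda$ is bounded, $U\colon(0,\infty)\to(0,1)$ satisfies
\begin{equation}\label{limeq}
\frac{z^\alpha U(z)}{1-U(z)}=\int_0^\infty p(z,y)U(y)\,dy,\qquad\int_0^\infty(z^{-\gamma}+z^{\gamma-1})U(z)\,dz<\infty.
\end{equation}
We show that this determines $U$, by a symmetrisation in the spirit of Brezis and Oswald \cite{BO86}. Let $V$ be another solution and $A=\{U>V\}$. The integrability condition implies $\iint p(z,y)U(z)V(y)\,dz\,dy<\infty$. By symmetry of $p$,
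$$\int_Az^\alpha UV\Big(\frac1{1-U}-\frac1{1-V}\Big)dz=\int_A\int_{A^c}p(z,y)\big(V(z)U(y)-U(z)V(y)\big)\,dy\,dz\le0.$$
The integrand on the left is positive, so $A$ is a null set. Exchanging $U$ and $V$ gives $U=V$. With $U$ the unique solution of \eqref{limeq}, we conclude that
\begin{equation}\label{resD}
\rho(\lambda)\sim\frac\beta\gamma\Big(\int_0^\infty z^{-\gamma}U(z)\,dz\Big)\,\lambda\Big(\frac{b\lambda^3}{\log(1/\lambda)}\Big)^{\frac{1-\gamma}\alpha}.
\end{equation}
In the indirect regime the delayed case is $\gamma<1/(1+2\eta)$. Thus \eqref{resI} and \eqref{resD} give the three cases of (b)(iii), and the proof of Theorem~\ref{thm3} is complete.

\section{Conclusions}

On a fast evolving network with a small infection rate, the memory of the network matters to leading order only through the time for which a powerful vertex retains the infection. Once this time is known precisely, the metastable density is governed by a mean-field equation. The choice between fast and slow extinction is governed by the linearisation of that equation. The four strategies of \cite{JLM19} correspond to solutions concentrated on a single scale of degrees, whereas on the critical curves an unbounded number of scales contribute.

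Some finer questions remain. On the critical curve with $\eta<\frac12$ we have found only the asymptotics of $\log\log(1/\rho)$, and in the fast phase with $\eta\ge\frac12$ only the order of the extinction time. We have not treated slow evolutions, $\eta<0$, for which the exponents were found in \cite{JLM24}. There the term $\Delta$ in Lemma~\ref{lem:fix} is no longer negligible, and a different limiting equation would be needed.

\end{document}
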